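\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\newcommand{\set}[2]{\{#1\,;\,#2\}}
\newcommand{\seq}[2]{\langle #1\,;\,#2\rangle}
\newcommand{\card}[1]{\lvert #1\rvert}
\newcommand{\rest}{\mathbin{\restriction}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sfour}{\mathsf{S4}}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\dom}{dom}
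\DeclareMathOperator{\cf}{cf}

\begin{document}
\title[Cardinal-preserving and distributive forcing]{The modal logics of cardinal-preserving and of distributive forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, if ZFC is consistent, the ZFC-provable modal principles of cardinal-preserving forcing, and of cofinality-preserving forcing, are exactly those of \(\Sfour\).
A second construction of nonamalgamable extensions gives the same answer for countably distributive forcing.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{forcing class} is a class \(\Gamma\) of posets, defined without parameters, which provably contains the trivial poset and is provably closed under two-step iterations.
Such a class gives a meaning to the modal operators: \(\Box\psi\) says that the sentence \(\psi\) holds in every \emph{\(\Gamma\)-extension}, that is, in every generic extension by a poset in \(\Gamma\), and \(\Diamond\psi\) says that it holds in at least one.
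When the operators are nested, the definition of \(\Gamma\) is read anew in each extension.

\begin{definition}
A modal formula \(\varphi(p_0,\dots,p_n)\) is \emph{\(\Gamma\)-valid} in a model of ZFC if the model satisfies \(\varphi(\psi_0,\dots,\psi_n)\) for all sentences \(\psi_i\) of set theory.
The \emph{modal logic of \(\Gamma\)} consists of the formulas all of whose instances are provable in ZFC.
\end{definition}

This logic always contains \(\Sfour\), the logic of reflexive transitive frames \cite{HLL15}.
What else it contains depends on how well \(\Gamma\)-extensions amalgamate.
For example, if any two posets in \(\Gamma\) are absorbed by a third, with quotients in \(\Gamma\), we gain the axiom \(\Diamond\Box p\to\Box\Diamond p\) and with it the logic \(\mathsf{S4.2}\).

Hamkins and L\"owe \cite{HL08} proved that \(\mathsf{S4.2}\) is the modal logic of the class of all posets, and raised the problem of finding the logics of the natural subclasses.
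They observed that \(\mathsf{S4.2}\) fails for cardinal-preserving forcing, among other classes: a Suslin tree may be given a branch or be specialized, but doing both collapses \(\omega_1\).
The problem was then studied systematically by Hamkins, Leibman, and L\"owe.

\begin{theorem}[\cite{HLL15}]\label{thm:HLL}
If ZFC is consistent, then:
\begin{enumerate}
\item The modal logic of countably closed forcing is \(\mathsf{S4.2}\).
\item The modal logic of \(\omega_1\)-preserving forcing is contained in \(\mathsf{S4.tBA}\), the logic of the finite preorders whose quotient is a Boolean algebra with its top removed.
\end{enumerate}
\end{theorem}

The same paper gives the upper bound \(\mathsf{S4.3}\) for a range of other classes, and Inamdar \cite{Ina13} and Xiao (see the account in \cite{Xia26}) found further upper bounds for ccc forcing.
All of these bounds are strictly larger than \(\Sfour\).
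Note also that the logic of a class does not in general bound that of a subclass or of a superclass, since changing the class changes both the extensions we may use and those we must be prepared for.

Our approach is related to the work of Habi\v{c}, Weng, and Zhang \cite{HWZ25}, which builds on \cite{HHKVW19}.
They construct families of generics in which a subfamily amalgamates exactly when it contains none of a prescribed list of finite \emph{obstacles}.
We borrow this language, and two of their devices have analogues here.
One is to control a generic by working in a poset that projects onto the poset of interest.
The other is to grow generics in disjoint blocks, so that they meet only where we allow them to.
In \cite{HWZ25} an obstacle codes a real that lies in no forcing extension, and the individual models are unaware of this.
Our obstacles will collapse a cardinal, and the pattern will be expressed by sentences and will survive arbitrary further forcing from \(\Gamma\).

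Assuming only that ZFC is consistent, we solve the problem of Hamkins and L\"owe for two groups of classes:
\begin{enumerate}
\item The modal logics of cardinal-preserving forcing and of cofinality-preserving forcing are exactly \(\Sfour\).
The main step is to shoot clubs through stationary subsets of infinitely many \(\omega_n\) at once, without collapsing cardinals, over an arbitrary cardinal-preserving extension of \(L\).
No assumption on the cardinal arithmetic of that extension is needed.
\item The modal logic of countably distributive forcing is exactly \(\Sfour\), as is that of proper forcing adding no reals.
Here every cardinal above \(\omega_1\) may be collapsed, so the whole construction has to take place on \(\omega_1\).
\end{enumerate}

Section~\ref{sec:background} fixes notation and reduces the modal problem to one about amalgamation.
Section~\ref{sec:cardinal} treats cardinal-preserving forcing and Section~\ref{sec:noreals} treats forcing without new reals.

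\section{Background and notation}\label{sec:background}

\subsection{Useful results and notation}

Throughout, \(M\) is a countable transitive model of \(\mathrm{ZFC}+V=L\), and an \emph{extension}, without qualification, is a set-generic extension of \(M\).
As usual, this is only a manner of speaking.
The arguments translate into proofs from \(\mathrm{ZFC}+V=L\) about the forcing relation, so the conclusions about provability require only the consistency of ZFC.

\begin{notation}
A \emph{pattern} is a partial function from \(\omega\) to \(2\).
Identified with their graphs, the patterns are the subsets of \(\omega\times 2\) containing none of the obstacles \(\{(n,0),(n,1)\}\).

Descending sequences of conditions need not be strictly descending.
A poset is \emph{\({<}\kappa\)-closed} if all descending sequences of length less than \(\kappa\) have lower bounds.
It \emph{adds no \(\kappa\)-sequences} if it adds no new functions from \(\kappa\) to the ordinals; for \(\kappa=\omega\) this is \emph{countable distributivity}.
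\end{notation}

As in \cite{HWZ25}, a \emph{projection} is an order-preserving map \(\pi\colon\Q\to\P\), sending top to top, such that for every \(p\leq\pi(q)\) there is \(q'\leq q\) with \(\pi(q')\leq p\).
In this situation every extension by \(\P\) is contained in an extension by \(\Q\).
In particular, if \(\Q\) adds no \(\kappa\)-sequences, neither does \(\P\).

Apart from textbook facts about forcing \cite{Jec03}, we use the following.
\begin{itemize}
\item A modal formula outside \(\Sfour\) fails in a Kripke model on a finite preorder \cite{CZ97}.
\item Jensen's covering theorem \cite[Chapter 18]{Jec03} applies in every extension \(W\), since \(0^\sharp\) does not exist there: each \(x\subseteq M\) in \(W\) is contained in some \(y\in M\) such that \(\card{y}\leq\card{x}+\aleph_1\) in \(W\).
\item \(M\) satisfies GCH, \(\diamondsuit\), and \(\square_{\aleph_\omega}\) \cite{Jen72}.
The last of these gives clubs \(C_\alpha\subseteq\alpha\) of order type less than \(\omega_\omega\), for limit \(\alpha<\omega_{\omega+1}\), such that \(C_\alpha=C_\beta\cap\alpha\) whenever \(\alpha\) is a limit point of \(C_\beta\).
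\item If \(\mu^{<\mu}=\mu\), there are \(\mu\) many functions from \(\mu^+\) to \(\mu\) such that every partial function of size less than \(\mu\) is contained in one of them \cite{EK65}.
\end{itemize}

\subsection{Registers}

Both of our constructions produce infinitely many bits, each of which can be written once and independently of the others.

\begin{definition}\label{def:register}
A \emph{\(\Gamma\)-register} is a formula without parameters which defines a pattern \(\sigma^W\) in each \(\Gamma\)-extension \(W\) of \(M\), in such a way that:
\begin{enumerate}[label=(R\arabic*)]
\item \(\sigma^M\) is empty.
\item If \(W'\) is a \(\Gamma\)-extension of \(W\) then \(\sigma^W\subseteq\sigma^{W'}\), with equality if the two models have the same subsets of \(\aleph_\omega^W\).
\item If \(f\in W\) is a pattern extending \(\sigma^W\), then \(\sigma^{W'}=f\) for some \(\Gamma\)-extension \(W'\) of \(W\).
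\end{enumerate}
\end{definition}

Finitely many such bits would only give the logic of finite partial functions studied in \cite{Xia26}, which is larger than \(\Sfour\).
We will therefore read the register in a way that ignores any finite set of bits.
The labeling of intervals below adapts the proof by Cantor sets \cite{BG05} of the theorem of McKinsey and Tarski \cite{MT44} that \(\Sfour\) is the logic of the real line.
The final step is the labeling argument of \cite{HL08,HLL15}.

\begin{proposition}\label{prop:register}
Let \(\Gamma\) be a forcing class containing all countably closed posets that preserve cofinalities.
If there is a \(\Gamma\)-register, then the formulas that are \(\Gamma\)-valid in \(M\) are exactly those of \(\Sfour\).
\end{proposition}

\begin{proof}
Write \(d(X)=\limsup_n\card{X\cap n}/n\) for the upper density of \(X\subseteq\omega\), and associate with each pattern \(f\) the closed interval
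\[
I(f)=\bigl[\,d(f^{-1}(1)),\ d(\omega\setminus f^{-1}(0))\,\bigr].
\]
Then \(I(\emptyset)=[0,1]\), and \(f\subseteq g\) implies \(I(g)\subseteq I(f)\).

\begin{claim}\label{claim:density}
If \(a<b\) and \([a,b]\subseteq I(f)\), there is a pattern \(g\supseteq f\) with \(I(g)=[a,b]\).
\end{claim}

\begin{proof}[Proof of Claim]
Let \(A=f^{-1}(1)\) and \(B=\omega\setminus f^{-1}(0)\).
For \(t\in[0,1]\) let \(X_t\) consist of \(A\) together with those \(n\in B\) for which the fractional part of \(n\sqrt2\) is less than \(t\).
These sets increase from \(X_0=A\) to \(X_1=B\).
By equidistribution, \(0\leq d(X_t)-d(X_s)\leq t-s\) for \(s\leq t\).
So there are \(s<t\) with \(d(X_s)=a\) and \(d(X_t)=b\).
Let \(g\) be \(1\) on \(X_s\), be \(0\) outside \(X_t\), and be undefined elsewhere.
\end{proof}

Let \(\varphi\notin\Sfour\).
Fix a Kripke model on a preorder \((F,\sqsubseteq)\), where \(F=\{0,\dots,k-1\}\), in which \(\varphi\) fails at \(0\).

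The \emph{children} of a nondegenerate closed interval \(J\) are the closures of the open intervals removed in the construction of the middle-thirds Cantor set in \(J\).
They are pairwise disjoint.
A child removed at stage \(m\) has \emph{color} \(m\bmod k\).
A \emph{cell} is \([0,1]\) or one of its descendants.
We assign a node \(w(J)\in F\) to each cell, starting with \(w([0,1])=0\).
If \(J'\) is a child of \(J\) of color \(u\), we let \(w(J')=u\) when \(w(J)\sqsubseteq u\), and \(w(J')=w(J)\) otherwise.
Thus \(J'\subseteq J\) implies \(w(J)\sqsubseteq w(J')\) for all cells.

Next we define a node \(\ell(W)\) for each \(\Gamma\)-extension \(W\) of \(M\).
Let \(I=I(\sigma^W)\), and note that the cells containing \(I\) form a chain.
If \(I\) is nondegenerate, this chain has a smallest member \(J\), and we let \(\ell(W)=w(J)\).
Suppose that \(I\) is a point.
Some final cluster of \(F\) (an upward closed class of mutually accessible nodes) lies above \(w(J)\) for all cells \(J\supseteq I\); let \(K\) be the first one in a fixed list.
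Let \(\alpha\) be least such that \(W\) satisfies GCH from \(\aleph_\alpha\) on, and let \(m\) be the finite part of \(\alpha\).
We let \(\ell(W)\) be the element of \(K\) in position \(m\bmod\card{K}\).

The node \(\ell(W)\) is definable in \(W\) without parameters, and \(\ell(M)=0\).
By (R2), we have \(\ell(W)\sqsubseteq\ell(W')\) whenever \(W'\) is a \(\Gamma\)-extension of \(W\).
Conversely, suppose that \(\ell(W)\sqsubseteq u\).
We find a \(\Gamma\)-extension \(W'\) of \(W\) with \(\ell(W')=u\).

\smallskip
\noindent\textbf{Case 1:} \(I\) is nondegenerate.
Let \(J\) be the smallest cell containing it.
Since \(I\) lies in no child of \(J\), its interior meets the Cantor set in \(J\).
So \(I\) contains children of \(J\) from all sufficiently late stages, and in particular a child \(J'\) of color \(u\).
Claim~\ref{claim:density}, applied in \(W\), and (R3) give \(W'\) with \(I(\sigma^{W'})=J'\).
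Then \(\ell(W')=w(J')=u\).

\smallskip
\noindent\textbf{Case 2:} \(I\) is a point.
Then \(u\in K\).
For any large enough successor ordinal \(\beta\), the poset \(\Add(\aleph_\beta,\aleph_{\beta+2})\) of \(W\) is countably closed, preserves cofinalities, and adds no subsets of \(\aleph_\omega\).
It therefore belongs to \(\Gamma\) and leaves \(I\) and \(K\) unchanged, while it changes \(\alpha\) to \(\beta+1\).
A suitable choice of \(\beta\) gives \(\ell(W')=u\).

\smallskip
For each propositional variable \(p\), let \(\psi_p\) be the sentence saying that \(p\) is true at the node \(\ell\).
By induction on modal formulas, using the two properties of \(\ell\) just proved for the modal step, a formula is true at \(\ell(W)\) if and only if its instance under \(p\mapsto\psi_p\) holds in \(W\).
In particular, the instance of \(\varphi\) fails in \(M\).
\end{proof}

\section{Cardinal-preserving forcing}\label{sec:cardinal}

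\subsection{Closed posets from an inner model}

Our \(n\)th bit will record which half of a fixed partition of
\[
E_n=\set{\delta<\omega_{n+1}}{\cf\delta=\omega_n}
\]
has become nonstationary.
For \(S\subseteq E_n\), let \(\C(S)\) be the poset of closed bounded sets \(c\subseteq\omega_{n+1}\) with \(c\cap E_n\subseteq S\), ordered by end-extension.
It is \({<}\omega_n\)-closed, and it preserves cardinals if \(S\) is stationary and GCH holds \cite{AS83}.

The difficulty is that (R3) concerns an arbitrary cardinal-preserving extension \(W\).
The version of \(\C(S)\) computed in \(W\) collapses \(2^{\aleph_n}\) to \(\aleph_{n+1}\), while the version computed in \(M\) need not be closed in \(W\).
We will use the version computed in a model \(M[G]\), where \(G\) is generic over \(W\).
This idea is due to Abraham \cite{Abr83}, who added Cohen reals to make a countably closed collapse from an inner model behave well over the universe.
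We need to carry it through all the \(\aleph_n\) at once.

\begin{definition}
An extension \(W\) is \emph{correct} if \(\aleph_n^W=\aleph_n^M\) for all \(n<\omega\).
A \emph{pair} \((N,W)\) consists of correct extensions \(N\subseteq W\) such that \(N\) satisfies GCH.
\end{definition}

Correct extensions agree on the sets \(E_n\).
They also agree on \(\aleph_{\omega+1}\).
Otherwise \(\omega_{\omega+1}^M\) would acquire a cofinal subset of some size \(\aleph_k\), and by covering it would have one of order type less than \(\omega_{k+2}\) in \(M\).
Consequently, over a correct extension,
\begin{equation}\label{eq:size}
\text{a poset of size at most \(\aleph_{\omega+1}\) preserving all \(\aleph_n\) preserves cofinalities.}
\end{equation}

We begin with a form of Shelah's strong covering theorem \cite[Chapter VII]{She94}.
We need it for infinitary operations, so we include a proof.

\begin{lemma}\label{lem:closed}
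Let \((N,W)\) be a pair, let \(1\leq n<\omega\), and let \(Z\in N\) have size at most \(\aleph_{\omega+1}\) in \(N\).
Call a set \emph{small} if it belongs to \(N\) and has size less than \(\aleph_n\).
Suppose that \(F\in W\) assigns to each small \(x\subseteq Z\) a set \(F(x)\subseteq Z\) of size at most \(\aleph_n\).
Then there is \(Y\subseteq Z\) in \(N\), of size at most \(\aleph_n\), which is \emph{\(F\)-closed}, meaning that \(F(x)\subseteq Y\) for all small \(x\subseteq Y\).
\end{lemma}

\begin{proof}
We may assume that \(Z=\omega_{\omega+1}\): identify \(Z\) with a subset of this ordinal, replace \(F(x)\) by \(F(x\cap Z)\), and intersect with \(Z\) at the end.

We first find an \(F\)-closed set in \(N\) of size less than \(\aleph_\omega\).
Let \(\langle C_\alpha\rangle\) be the square sequence of \(M\).
In \(N\), fix surjections \(e_\zeta\colon\omega_\omega\to\zeta+1\) for \(\zeta\in Z\).
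Also use GCH to list as \(\seq{y^\zeta}{\zeta\in Z}\) all sequences \(\seq{y_k}{1\leq k<\omega}\) in \(N\) with \(y_k\subseteq Z\) and \(\card{y_k}\leq\aleph_k\).
Let \(H^k_\alpha\in N\) be the least superset of \(C_\alpha\) which includes \(e_\zeta[\omega_k]\cup y^\zeta_k\) for each of its elements \(\zeta\).

Say that \(k\) is \emph{large for \(\alpha\)} if \(k\geq n\) and \(\card{C_\alpha}\leq\aleph_k\).
In that case \(H^k_\alpha\) has size at most \(\aleph_k\) and, by GCH in \(N\), so does
\[
x^k_\alpha=\bigcup\set{F(x)}{x\subseteq H^k_\alpha\text{ is small}}.
\]
Fix \(\alpha\) and work in \(W\).
For each \(k\) large for \(\alpha\), cover \(x^k_\alpha\) by a set \(z_k\subseteq Z\) in \(M\) of size at most \(\aleph_k\).
Then cover the collection of these \(z_k\) by a family \(\mathcal Z\in M\) of at most \(\aleph_1\) subsets of \(Z\).
The sets \(y_k=\bigcup\set{z\in\mathcal Z}{\card{z}\leq\aleph_k}\) form a sequence on our list.
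So there is an index \(\gamma(\alpha)\) such that \(x^k_\alpha\subseteq y_k^{\gamma(\alpha)}\) whenever \(k\) is large for \(\alpha\).

Choose \(\beta\in Z\) of cofinality \(\omega_n\) and closed under \(\gamma\), and let \(\Lambda\) be the set of limit points of \(C_\beta\) below \(\beta\).
By coherence, \(H^k_\beta\) is the increasing union of the \(H^k_\alpha\) for \(\alpha\in\Lambda\).
For each \(\alpha\in\Lambda\) the ordinal \(\gamma(\alpha)\) lies below some \(\zeta\in C_\beta\), and hence belongs to \(H^k_\beta\) for all but finitely many \(k\).
As \(\cf\beta\) is uncountable, there is a single \(k\), large for \(\beta\) and so for all \(\alpha\in\Lambda\), such that \(\gamma(\alpha)\in H^k_\beta\) for cofinally many \(\alpha\in\Lambda\).
Any small \(x\subseteq H^k_\beta\) is contained in \(H^k_\alpha\) for one of these \(\alpha\), and then
\[
F(x)\subseteq x^k_\alpha\subseteq y^{\gamma(\alpha)}_k\subseteq H^k_\beta .
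\]
Thus \(H^k_\beta\) is \(F\)-closed.

It remains to lower the size, one cardinal at a time.
Suppose that \(Y\in N\) is \(F\)-closed and has size \(\aleph_{j+1}\), where \(j\geq n\).
Enumerate it in \(N\) in order type \(\omega_{j+1}\) and let \(Y_\delta\) consist of its first \(\delta\) elements.
Each \(Y_\alpha\) has at most \(\aleph_j\) small subsets.
So \(W\) has a club of \(\delta<\omega_{j+1}\) such that \(F(x)\subseteq Y_\delta\) whenever \(\alpha<\delta\) and \(x\subseteq Y_\alpha\) is small.
If \(\delta\) is in this club and has cofinality \(\omega_j\), then \(Y_\delta\in N\) is \(F\)-closed and has size at most \(\aleph_j\).
\end{proof}

A closed poset of \(N\) is only guaranteed to have lower bounds for sequences in \(N\).
The next property says that such sequences suffice to meet dense sets from \(W\).

\begin{definition}
A pair \((N,W)\) is \emph{\(n\)-rich} if the following holds.
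Suppose that \(Y\in N\) is a poset of size at most \(\aleph_n\) which is \({<}\omega_n\)-closed in \(N\), that \(r\in Y\), and that \(\D\in W\) is a family of at most \(\aleph_n\) dense subsets of \(Y\).
Then \(N\) contains a descending \(\omega_n\)-sequence in \(Y\) which starts with \(r\) and meets every member of \(\D\).
\end{definition}

\begin{lemma}\label{lem:distributive}
Let \((N,W)\) be an \(n\)-rich pair.
Suppose that, in \(N\), the poset \(\R\) is \({<}\omega_{n+1}\)-closed and has size at most \(\aleph_{\omega+1}\).
Let \(S\in N\) be a subset of \(E_n\) which is stationary in \(W\).
Then, over \(W\):
\begin{enumerate}
\item \(\C(S)^N\times\R\) adds no \(\omega_n\)-sequences.
\item \(\R\) adds no \(\omega_n\)-sequences and preserves the stationarity of \(S\).
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(Z=\C(S)^N\times\R\), which is \({<}\omega_n\)-closed in \(N\).
In \(W\), fix \(r\in Z\) and dense open sets \(D_\xi\subseteq Z\) for \(\xi<\omega_n\).
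We look for an extension of \(r\) lying in all of them.
For \(\eta<\omega_{n+1}\) let \(U_\eta\) be the dense set of conditions \((c,q)\) with \(\sup c\geq\eta\).

Let \(F(x)\) consist of \(r\), a lower bound for \(x\) if there is one, and, when \(x=\{s\}\), an extension of \(s\) in each \(D_\xi\) and in each \(U_\eta\).
Lemma~\ref{lem:closed}, with \(n+1\) in place of \(n\), gives an \(F\)-closed set \(Y\in N\) of size at most \(\aleph_{n+1}\).
Enumerate it in \(N\) as \(\seq{s_\alpha}{\alpha<\omega_{n+1}}\) and let \(Y_\delta=\set{s_\alpha}{\alpha<\delta}\).
In \(W\) there is a club of \(\delta<\omega_{n+1}\) such that:
\begin{itemize}
\item \(r\in Y_\delta\), and \(\sup c<\delta\) for all \((c,q)\in Y_\delta\);
\item \(D_\xi\cap Y_\delta\) and \(U_\eta\cap Y_\delta\) are dense in \(Y_\delta\) for all \(\xi<\omega_n\) and \(\eta<\delta\);
\item if \(\alpha<\delta\), every descending sequence in \(Y_\alpha\) which belongs to \(N\) and has length less than \(\omega_n\) has a lower bound in \(Y_\delta\).
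\end{itemize}
For the last item, note that GCH in \(N\) leaves at most \(\aleph_n\) such sequences for each \(\alpha\).

Pick \(\delta\in S\) in this club.
Since \(\cf\delta=\omega_n\), the poset \(Y_\delta\) is \({<}\omega_n\)-closed in \(N\).
By richness, \(N\) contains a descending sequence \(\seq{(c_i,q_i)}{i<\omega_n}\) in \(Y_\delta\) which starts with \(r\) and meets all the dense sets in the second item.
Then \(\sup\bigcup_i c_i=\delta\in S\), so \(c=\bigcup_i c_i\cup\{\delta\}\) belongs to \(\C(S)^N\).
The \(q_i\) have a lower bound \(q\), because their sequence is in \(N\).
The condition \((c,q)\) is as required, which proves (1).

For (2), an extension of \(W\) by \(\R\) can be further extended by \(\C(S)^N\).
By (1), the resulting model has no new \(\omega_n\)-sequences, so it computes \(\omega_{n+1}\) and \(E_n\) correctly.
It also has a club whose intersection with \(E_n\) is contained in \(S\).
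Hence \(S\) is stationary there, and so also in the intermediate model.
\end{proof}

In \(M\), let \(\P\) be the full support iteration of length \(\omega\) which forces with \(\Add(\omega_n,\omega_{n+1})\) at stage \(n\).
We present this poset as the product of \(\omega_{n+1}\) copies of the tree \({}^{<\omega_n}\omega_n\), with supports of size less than \(\aleph_n\).
The usual analysis shows that, over \(M\), the iteration and its initial segments preserve cofinalities and GCH.
Moreover, \(\P\) and its tails may be taken to have size \(\aleph_{\omega+1}\), and the tail following stage \(n\) is \({<}\omega_{n+1}\)-closed in the model reached after that stage.

\begin{proposition}\label{prop:preparation}
Let \(W\) be correct and let \(G\subseteq\P\) be generic over \(W\).
Then \((M[G],W[G])\) is a pair and is \(n\)-rich for all \(n\).
Every \(S\subseteq E_n\) in \(M\) which is stationary in \(W\) is stationary in \(W[G]\).
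\end{proposition}

\begin{proof}
Let \(N_n\) and \(W_n\) be the extensions of \(M\) and \(W\) by the stages of \(G\) before \(n\).
We show by induction that \((N_{n+1},W_{n+1})\) is an \(n\)-rich pair.

Let \(\mathbb A=\Add(\omega_n,\omega_{n+1})^{N_n}\) and let \(g\) be the generic added at stage \(n\).
Over \(W_n\), the poset \(\mathbb A\) adds no sequences of length less than \(\omega_n\).
This is trivial for \(n=0\), and otherwise follows from the induction hypothesis and Lemma~\ref{lem:distributive}, with \(S=E_{n-1}\).
By the result of \cite{EK65} quoted above, \(N_n\) can write \(\mathbb A\) as a union of \(\aleph_n\) sets of pairwise compatible conditions.
So \(\mathbb A\) is \(\omega_{n+1}\)-cc in \(W_n\) as well as in \(N_n\).
It follows that \(W_{n+1}\) is correct.

Now let \(Y\), \(r\), and \(\D\) be as in the definition of richness.
Using a bijection in \(N_{n+1}\), we may assume that the conditions of \(Y\) are ordinals below \(\omega_n\).
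By the chain condition there is \(\eta<\omega_{n+1}\) with \(Y\in N_n[g\rest\eta]\) and \(\D\in W_n[g\rest\eta]\).
In \(N_n[g\rest\eta]\), define an order-preserving map \(h\) from the tree \(({}^{<\omega_n}\omega_n)^{N_n}\) to \(Y\) by recursion.
Let \(h(\emptyset)=r\).
Let \(h(s^\frown\xi)=\xi\) if \(\xi\) is a condition of \(Y\) extending \(h(s)\), and let \(h(s^\frown\xi)=h(s)\) otherwise.
At a node of limit length, take the first lower bound of the earlier values.

For each \(D\in\D\) the set \(h^{-1}[D]\) is dense in the tree and belongs to \(W_n[g\rest\eta]\).
The \(\eta\)th coordinate \(g_\eta\) of \(g\) is a branch of the tree which is generic over this model.
Hence \(\seq{h(g_\eta\rest i)}{i<\omega_n}\) meets every member of \(\D\).
This sequence belongs to \(N_{n+1}\), which completes the induction.

We can now apply Lemma~\ref{lem:distributive} to the pair \((N_{n+1},W_{n+1})\) and the tail following stage \(n\).
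It shows that \(W[G]\) and \(W_{n+1}\) have the same \(\omega_n\)-sequences.
As \(n\) is arbitrary, \(W[G]\) is correct.
The models \(M[G]\) and \(N_{n+1}\) also have the same \(\omega_n\)-sequences.
Since \(n\)-richness need only be checked for posets on subsets of \(\omega_n\), it passes to \((M[G],W[G])\).
Finally, \(S\) is stationary in \(W_{n+1}\) by the \(\omega_{n+1}\)-cc of the first \(n+1\) stages, and remains so in \(W[G]\) by the same lemma.
\end{proof}

\subsection{A register for cardinal-preserving extensions}

For each \(n\), let \(E_n=S^0_n\cup S^1_n\) be the \(<_L\)-least partition of \(E_n\) into two sets that are stationary in \(M\).
No correct extension can make both halves nonstationary.
We show that these are the only obstacles.

\begin{theorem}\label{thm:write}
Let \(W\) be correct and let \(f\in W\) be a pattern such that \(S_n^{f(n)}\) is stationary in \(W\) for all \(n\in\dom f\).
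Then some cofinality-preserving poset in \(W\) forces the following:
\begin{enumerate}
\item If \(n\in\dom f\), then \(S_n^{1-f(n)}\) is nonstationary.
\item If \(m\notin\dom f\) and \(S_m^j\) is stationary in \(W\), then \(S^j_m\) is still stationary.
\end{enumerate}
\end{theorem}

The pattern \(f\) need not belong to \(M[G]\), so that model cannot form the product of the posets we want.
Instead it will form the product over both sides of every obstacle.
This larger poset collapses cardinals, but we only force with a projection of it.

\begin{proof}
First force with \(\P\).
Write \(N=M[G]\) and \(W^*=W[G]\).
By Proposition~\ref{prop:preparation} and \eqref{eq:size}, this step preserves cofinalities, and each \(S^j_n\) which was stationary in \(W\) is stationary in \(W^*\).

In \(N\), let \(\Q\) be the full support product of the posets \(\C(S^j_n)\) for \((n,j)\in\omega\times2\).
It has size \(\aleph_{\omega+1}\).
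For \(a\subseteq\omega\times2\) in \(W^*\), let
\[
\Q_a=\set{q\rest a}{q\in\Q},
\]
ordered coordinatewise.
If \(a\subseteq b\), restriction is a projection from \(\Q_b\) to \(\Q_a\).
Indeed, suppose that \(p,q\in\Q\) and \(p\rest a\leq q\rest a\).
Let \(q'\) agree with \(p\) at those coordinates where \(p\) extends \(q\), and with \(q\) at the others.
This definition does not mention \(a\), so \(q'\in\Q\), and we have \(q'\leq q\) and \(q'\rest a=p\rest a\).
Note also that finitely many coordinates can always be split off from \(\Q_a\) as a factor.

We force with \(\Q_f\) over \(W^*\).
Fix \(n\) and write \(\Q_f=\Q_a\times\Q_{f\rest n}\), where \(a=f\setminus(f\rest n)\).
Let
\[
b=a\cup\set{(m,j)}{m>n\text{ and }j<2}.
\]
Then \(b\in N\).
The part \(\R\) of \(\Q_b\) on the coordinates with \(m>n\) is \({<}\omega_{n+1}\)-closed in \(N\), and \(\Q_b\) is either \(\R\) or \(\C(S_n^{f(n)})^N\times\R\).
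By Lemma~\ref{lem:distributive}, \(\Q_b\) adds no \(\omega_n\)-sequences to \(W^*\), and hence neither does its projection \(\Q_a\).
So \(\omega_{n+1}\) is still regular after forcing with \(\Q_a\).
The remaining factor \(\Q_{f\rest n}\) has size at most \(\aleph_n\), by GCH in \(N\), and cannot change this.
Therefore \(\Q_f\) preserves all the \(\aleph_n\), and by \eqref{eq:size} it preserves cofinalities.

For \(n\in\dom f\), the coordinate \((n,f(n))\) adds a club disjoint from \(S_n^{1-f(n)}\), which gives (1).
For (2), the previous paragraph applies equally to the pattern \(f\cup\{(m,j)\}\).
So forcing further with \(\C(S^j_m)^N\) leads to a correct extension in which \(E_m\setminus S^j_m\) is nonstationary.
The set \(S^j_m\) is stationary there, and so it was stationary in the extension by \(\Q_f\).
\end{proof}

\begin{theorem}\label{thm:cardinal}
Let \(\Gamma\) be a forcing class which contains all cofinality-preserving posets and whose members preserve every \(\aleph_n\).
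Then the formulas that are \(\Gamma\)-valid in \(M\) are exactly those of \(\Sfour\).
In particular, if ZFC is consistent, the modal logics of cardinal-preserving forcing and of cofinality-preserving forcing are both \(\Sfour\).
\end{theorem}

\begin{proof}
Every \(\Gamma\)-extension \(W\) of \(M\) is correct.
Let \(\sigma^W(n)=j\) if \(S_n^{1-j}\) is nonstationary in \(W\).
Since \(M=L^W\), this definition needs no parameters, and it gives a pattern because \(E_n\) is stationary.
Properties (R1) and (R2) are clear.
Any pattern \(f\supseteq\sigma^W\) in \(W\) satisfies the hypothesis of Theorem~\ref{thm:write}, and the resulting extension \(W'\) has \(\sigma^{W'}=f\).
So we have a \(\Gamma\)-register and Proposition~\ref{prop:register} applies.
\end{proof}

The proof relies on covering over \(L\), which large cardinals rule out.
They might conceivably bring new modal principles with them.

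\begin{question}
Is there a formula outside \(\Sfour\) whose validity for cardinal-preserving forcing follows from large cardinal axioms?
\end{question}

\section{Forcing without new reals}\label{sec:noreals}

A countably distributive poset may collapse \(\aleph_\omega\) to \(\aleph_1\) and so erase the register of the previous section.
Nor will partitions of \(\omega_1\) into stationary sets do, since one can shoot a club through the set on which two partitions agree and so tie two bits together.
Our bits will instead be witnessed by clubs of \(\omega_1\) whose initial segments come from prescribed almost disjoint families.

The model for a single bit is Moore's tree of closed sets \cite{Moo13}, which has at most one cofinal branch and, in models with the same reals, is proper as long as it has none.
We need infinitely many trees of this kind, independent of one another.
We build them together, using generics over countable models which grow in disjoint blocks, as the Mathias reals of \cite[Section 4]{HWZ25} do between coding points.

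Work in \(M\) and let \(\seq{A_\delta}{\delta<\omega_1}\) be the \(<_L\)-least \(\diamondsuit\)-sequence.
By recursion on limit ordinals \(\delta<\omega_1\) we define families \(\A^{n,j}_\delta\) of club subsets of \(\delta\), for \((n,j)\in\omega\times2\).

\begin{definition}
A closed set \(c\subseteq\omega_1\), bounded or not, is \emph{\((n,j)\)-legal} if \(c\cap\delta\in\A_\delta^{n,j}\) for every limit point \(\delta<\omega_1\) of \(c\).
For a pattern \(f\), let \(\T_f\) be the poset of all sequences \(\seq{p(n)}{n\in\dom f}\) in which \(p(n)\) is a bounded \((n,f(n))\)-legal set, ordered by end-extension on each coordinate.
\end{definition}

Suppose that the families have been defined below \(\delta\).
This determines which bounded subsets of \(\delta\) are legal.
A \emph{task} at \(\delta\) is a pair \((f,\D)\), where \(f\) is a pattern and \(\D\) is a countable family of countable sets of conditions in \(\T_f\), all of whose coordinates are bounded in \(\delta\).
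We begin with empty families \(\A^{n,j}_\delta\) and go through the tasks in the order \(<_L\), in which each task has countably many predecessors.
A \emph{solution} to the current task \((f,\D)\) is a sequence \(\seq{a_n}{n\in\dom f}\) such that:
\begin{enumerate}[label=(\alph*)]
\item \(a_n\) is club in \(\delta\), and \(a_n\cap(\gamma+1)\) is \((n,f(n))\)-legal for all \(\gamma<\delta\);
\item \(a_n\neq A_\delta\);
\item \(a_n\cap x\) is bounded in \(\delta\) for every \(x\) already placed in \(\A^{n,0}_\delta\cup\A^{n,1}_\delta\);
\item each \(D\in\D\) contains a condition \(p\) such that \(p(n)\) is an initial segment of \(a_n\) for all \(n\in\dom f\).
\end{enumerate}
If there is a solution, we take the \(<_L\)-least one and place each \(a_n\) in \(\A_\delta^{n,f(n)}\).
Otherwise we do nothing.
This completes the definition.

By (c), the families \(\A^{n,0}_\delta\) and \(\A^{n,1}_\delta\) are disjoint, and distinct members of their union have bounded intersection.
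So an extension preserving \(\omega_1\) cannot contain both an \((n,0)\)-legal club and an \((n,1)\)-legal club, as one sees by looking at a limit point of their intersection.
For the rest of the section, \(W\) is an extension with the same reals as \(M\), and we let
\[
\sigma^W(n)=j\quad\text{if \(W\) contains an \((n,j)\)-legal club of \(\omega_1\).}
\]
This is a pattern.
It is empty for \(W=M\) by (b), since every club of \(M\) is guessed at one of its limit points.
The models \(M\) and \(W\) have the same hereditarily countable sets, and therefore the same patterns, posets \(\T_f\), tasks, and solutions.

The following lemma will provide room for each new block.

\begin{lemma}\label{lem:room}
Let \(C\in W\) be a club of \(\omega_1\).
There is \(\beta<\omega_1\) such that \(C\cap\beta\) cannot be covered by finitely many sets, each of which is \((n,j)\)-legal for some \(j<2\) and some \(n\notin\dom\sigma^W\).
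\end{lemma}

\begin{proof}
Work in \(W\) and suppose otherwise.
There are then an uncountable \(B\subseteq\omega_1\), finitely many pairs \((n_i,j_i)\) for \(i<k\), with \(n_i\notin\dom\sigma^W\), and \((n_i,j_i)\)-legal sets \(c_i^\beta\) such that \(C\cap\beta\subseteq\bigcup_{i<k}c^\beta_i\) for all \(\beta\in B\).
Let \(\mathcal U\) be an ultrafilter on \(B\) containing the cocountable sets.
For each limit point \(\alpha\) of \(C\), let \(\mathcal V_\alpha\) be an ultrafilter on \(\alpha\) containing \(C\cap\alpha\) and all tails of \(\alpha\).

For each such \(\alpha\) there is \(i<k\) such that \(c_i^\beta\cap\alpha\in\mathcal V_\alpha\) for \(\mathcal U\)-most \(\beta\).
These sets \(c_i^\beta\cap\alpha\) are unbounded in \(\alpha\), so they belong to \(\A_\alpha^{n_i,j_i}\).
At most one member of that family lies in \(\mathcal V_\alpha\), so they are all equal to a single set \(b_\alpha\).
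Uncountably many \(\alpha\) share the same \(i\).
For any two of them, say \(\alpha<\alpha'\), some \(\beta\) works for both, whence \(b_\alpha=b_{\alpha'}\cap\alpha\).
The union of these \(b_\alpha\) is an \((n_i,j_i)\)-legal club, contradicting \(n_i\notin\dom\sigma^W\).
\end{proof}

\begin{proposition}\label{prop:proper}
If \(f\) is a pattern whose domain is disjoint from that of \(\sigma^W\), then in \(W\) the poset \(\T_f\) is proper and countably distributive, and preserves cofinalities.
\end{proposition}

\begin{proof}
Work in \(W\).
Let \(K\) be a countable elementary submodel of a large \(H_\theta\), containing \(f\) and the sequence of families \(\A^{n,j}_\delta\), and let \(p\in\T_f\cap K\).
It suffices to find an extension of \(p\) lying in every dense open subset of \(\T_f\) that belongs to \(K\).
This gives properness and distributivity, and cofinalities are then preserved because \(\T_f\) has size at most \(\aleph_1\).

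Let \(\delta=K\cap\omega_1\), let \(\seq{D_k}{k<\omega}\) list the dense open sets in \(K\), and let \(\D\) consist of \(\{p\}\) and the sets \(D_k\cap K\).
Then \((f,\D)\) is a task at \(\delta\), so it was considered in the construction.
Suppose that it had a solution, and let \(\seq{a_n}{n\in\dom f}\) be the one that was chosen.
Then \(\seq{a_n\cup\{\delta\}}{n\in\dom f}\) is a condition, and by (d) it is as required.
So it remains to find a solution.

Let \(\seq{x_k}{k<\omega}\) list the sets placed by earlier tasks in the families \(\A^{n,j}_\delta\) with \(n\in\dom f\) and \(j<2\), padding the list with empty sets if necessary.
Each \(x_k\cup\{\delta\}\) is legal for such a pair \((n,j)\).
We build a descending sequence of conditions \(p_k\in K\), starting with \(p_0=p\).

Suppose that we have \(p_k\).
If \(k\in\dom f\), first add one point on top of \(p_k(k)\) so that the result is not an initial segment of \(A_\delta\); one of the next two ordinals will do.
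Call the resulting condition \(p'\), with \(p'=p_k\) if \(k\notin\dom f\), and let \(\rho\) be the supremum of the ordinals appearing in it.
For \(\rho<\eta<\omega_1\), adding \(\eta\) to every coordinate of \(p'\) creates no new limit points and so gives a condition.
Choose an extension \(q_\eta\in D_k\) of that condition, with \(\seq{q_\eta}{\rho<\eta<\omega_1}\in K\).
Let \(C\in K\) be the club of limit ordinals \(\gamma>\rho\) such that \(q_\eta\) only mentions ordinals below \(\gamma\) whenever \(\rho<\eta<\gamma\).

By elementarity, Lemma~\ref{lem:room} holds for \(C\) with some \(\beta<\delta\).
So there is \(\gamma\in C\cap\delta\) outside \(x_0\cup\dots\cup x_k\).
This union is closed in \(\delta\), and therefore misses an interval \([\eta,\gamma]\) with \(\rho<\eta<\gamma\).
Let \(p_{k+1}=q_\eta\).
Then \(p_{k+1}\in D_k\cap K\), and every point added in passing from \(p'\) to \(p_{k+1}\) lies in the block \([\eta,\gamma)\).

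Finally let \(a_n=\bigcup_k p_k(n)\).
It is unbounded in \(\delta\) because the sequence meets all the \(D_k\), and (a) and (d) follow.
We arranged (b) at step \(n\).
After step \(\max(n,k)\) no point of \(x_k\) is added to coordinate \(n\), which gives (c).
\end{proof}

\begin{theorem}\label{thm:noreals}
Let \(\Gamma\) be a forcing class whose members add no reals and which contains all posets that are proper, countably distributive, and cofinality-preserving.
Then the formulas that are \(\Gamma\)-valid in \(M\) are exactly those of \(\Sfour\).
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:register}, it is enough to see that \(\sigma\) is a \(\Gamma\)-register.
It is defined without parameters, we have checked (R1), and (R2) is clear.
For (R3), let \(g\supseteq\sigma^W\) be a pattern, let \(f=g\setminus\sigma^W\), and let \(W'\) be an extension of \(W\) by \(\T_f\).
This is a \(\Gamma\)-extension by Proposition~\ref{prop:proper}.
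Each coordinate \(n\) of the generic gives an \((n,f(n))\)-legal club, so \(g\subseteq\sigma^{W'}\).

Suppose that \(m\notin\dom g\) and \(j<2\).
Proposition~\ref{prop:proper} also applies to \(f\cup\{(m,j)\}\), whose poset is \(\T_f\times\T_{\{(m,j)\}}\).
So \(W'\) has a further extension with no new reals and with an \((m,j)\)-legal club, and hence \(W'\) has no \((m,1-j)\)-legal club.
As this holds for both values of \(j\), we conclude that \(\sigma^{W'}=g\).
\end{proof}

\begin{corollary}
If ZFC is consistent, then the modal logic of each of the following classes is \(\Sfour\): the countably distributive posets, the proper posets adding no reals, and all posets adding no reals.
The same holds for the cardinal-preserving members of each class.
\end{corollary}

Together with Theorem~\ref{thm:HLL}, this shows that weakening countable closure to countable distributivity loses every modal principle beyond \(\Sfour\), even if properness is kept.

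\end{document}
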